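\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\bbR{\mathbb R}
\newcommand\bx{\boldsymbol x}
\newcommand\bn{\boldsymbol n}
\newcommand\be{\boldsymbol e}
\newcommand\ba{\boldsymbol a}
\newcommand\bc{\boldsymbol c}
\newcommand\bp{\boldsymbol p}
\newcommand\bq{\boldsymbol q}
\newcommand\bE{{\bf E}}
\newcommand\bH{{\bf H}}
\newcommand\bW{{\bf W}}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\sM{\mathsf M}
\newcommand\cond{\operatorname{cond}}
\newcommand\iter{\operatorname{iter}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

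\title{Unavoidable high frequency breakdown of integral equations for
electromagnetic scattering from absorbing obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no integral equation assembled from finitely many layer
potentials and local operators is well conditioned at all frequencies on all
smooth obstacles. For every such formulation of the Maxwell transmission
problem, every absorbing material and a generic nonconvex obstacle of class
$C^2$, the condition number exceeds $\omega^{1/3-\delta}$ along a sequence of
frequencies, for every $\delta>0$. The scattering problem itself is shown to
be stable uniformly at high frequency, whatever the shape. The exponent $1/3$
is optimal in the class of formulations that we treat. We also bound GMRES
iteration counts from below, and obtain the same lower bounds for sound-soft
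acoustic scattering from star-shaped obstacles. The proof shows that a
whispering gallery wave computes the parity of many small bumps on the
boundary, which a well-conditioned equation cannot do.
\end{abstract}

\section{Introduction}

A long-standing goal in computational electromagnetics is an integral equation
that is as well conditioned as the scattering problem it represents, at every
frequency and for every shape. Spurious resonances, dense-mesh breakdown and
low-frequency breakdown all turned out to be defects of particular
formulations, and each has been cured by finding a better one. The growth of
the condition number at high frequency has so far resisted a general cure
(see the survey \cite{Adrian}).

Let $D\subset\bbR^3$ be a bounded open set with connected exterior, $C^2$
boundary $\Gamma$ and outward normal $\bn$. We fix an open ball $B$ containing
$\overline D$. With time dependence $e^{-i\omega t}$ and $U=(\bE,\bH)$,
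Maxwell's equations with a source $F\in L^2(B)^6$ read
\begin{equation}\label{maxwell}
\cL U:=\cC U-i\omega \sM U=F,\qquad
\cC U=(-\nabla\times\bH,\ \nabla\times\bE).
\end{equation}
Here $\sM=\operatorname{diag}(\epsilon,\mu)$ in $D$ and $\sM=I$ outside. We
assume throughout that the material is {\em absorbing}:
\begin{equation}\label{material}
\Im\epsilon>0\text{ or }\epsilon>0,\qquad \Im\mu>0\text{ or }\mu>0,\qquad
\Im\epsilon+\Im\mu>0 .
\end{equation}
This includes lossy dielectrics, metals and dissipative negative index
materials.

\begin{definition}
The {\em Maxwell transmission problem} is to find $U\in L^2_{loc}(\bbR^3)^6$
satisfying \eqref{maxwell} in the sense of distributions, together with the
Silver--M\"uller radiation condition. We denote its solution by $U=RF$.
\end{definition}

The tangential components of $U$ are then continuous across $\Gamma$. Unique
solvability is classical \cite{Muller,VGF}. With
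$\langle U,V\rangle=\int U\cdot\overline V$, Poynting's theorem states that
\begin{equation}\label{poynting}
\Re\langle RF,F\rangle=\omega\int_D\big(\Im\epsilon\,|\bE|^2+\Im\mu\,|\bH|^2\big)
+\frac12\lim_{r\to\infty}\int_{|\bx|=r}|U|^2\ \ge 0 .
\end{equation}

The decoupled field integral equation (DFIE) of Vico, Greengard and Ferrando
\cite{VGF} is a second kind equation for this problem which is uniformly
stable on each interval $[0,\omega_{\max}]$, in any genus. Equations with
similar properties are given in \cite{HR,GHV}. The constants depend on
$\omega_{\max}$, and the authors of \cite{VGF}, following Kress \cite{Kress},
propose a rescaling for large $\omega$ which they test on the sphere.

There is a large literature on the regime $\omega\to\infty$. For the standard
combined field equation in sound-soft acoustics, the condition number grows
like $\omega^{1/3}$ on the sphere. It is $O(\omega^{1/2}\log\omega)$ on smooth
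nontrapping obstacles, and can grow exponentially in the presence of trapping
\cite{CGLL,Betcke,BSW}. On the sphere the growth comes from the norm of the
operator at grazing incidence, and one may hope to remove it with a better
coupling operator. Many regularized equations have been designed to this end,
using approximate admittance operators or layer potentials with complex
wavenumbers \cite{ABL,AD,BT,GMS}, often with excellent results. GMRES
iteration counts are studied in \cite{MGSS}. To our knowledge, each lower
bound in this literature concerns a particular operator, or reflects an
instability of the scattering problem itself. None excludes a better
formulation of a stable problem. In a different direction, Augenstein
\cite{Aug} encodes arbitrary sparse linear systems in closed lossless cavities
with variable permittivity, which gives conditional lower bounds on the cost
of solvers.

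In the present paper we prove an unconditional lower bound which applies at
once to every formulation built from finitely many layer potentials and local
operators. The number of unknown densities, the kernels, the coupling
parameters and the Hilbert space norms are arbitrary. The idea is to regard
the integral operator as a function of the {\em geometry}. If $N$ separate
bumps on $\Gamma$ are switched on and off, a layer potential is a quadratic
polynomial in the $N$ switches. If the equation is well conditioned, its
solution is therefore close to a polynomial of low degree. We construct bumps
for which the sign of a measured field is the parity of the switches, and this
requires degree $N$.

The notion of order used below, and the fact that parity has maximal order, go
back to Minsky and Papert \cite{MP}. Arguments of this type are known in
complexity theory as the polynomial method \cite{NS,Beals}, and parity was used
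in \cite{HHL} to bound the cost of quantum linear solvers in terms of the
condition number. Polynomial approximation of the inverse of a
well-conditioned operator is also classical \cite{DMS}. Our contribution is the
application to dependence on the boundary, together with the stability
estimate and the wave construction that it requires.

\section{Formulations of finite order}

Fix a smooth closed surface $\Sigma\subset\bbR^3$, not necessarily connected,
and $m\in\{2,3,\dots,\infty\}$. Let $\cU\subset C^m(\Sigma;\bbR^3)$ be an open
set of embeddings $\varphi$, such that each $\varphi(\Sigma)$ bounds an
obstacle $D_\varphi$ as above. We write $R_\varphi$ for the solution operator.
``Smooth'' means $C^\infty$. We first record that the scattering problem does
not deteriorate at high frequency, even if the exterior traps rays.

\begin{thm}\label{stabthm}
There are constants $C$ and $\omega_0$, uniform in a $C^2$ neighborhood of any
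given obstacle, such that for $\omega\ge\omega_0$
\begin{equation}\label{stab}
\|RF\|_{L^2(B)}\le C\|F\|_*,\qquad
\|F\|_*:=\|F\|_{L^2(B\setminus D)}+\omega^{-1/2}\|F\|_{L^2(D)} .
\end{equation}
\end{thm}

\begin{proof}
See Appendix \ref{appstab}.
\end{proof}

\begin{definition}\label{formdef}
A {\bf formulation} on $\cU$ consists, for each $\omega\ge1$, of Hilbert spaces
$X,Y$ and of the following objects for each smooth $\varphi\in\cU$: a nonzero
bounded operator $A(\varphi):X\to Y$, right-hand sides $b_F(\varphi)\in Y$,
and evaluation functionals $r_G(\varphi)\in X^*$. Here the source $F$ and the
detector $G$ are smooth fields with compact support in
$B\setminus\overline{D_\varphi}$. We require that, whenever $A(\varphi)$ is
invertible,
\begin{equation}\label{repr}
\langle R_\varphi F,G\rangle=c_{F,G}+r_G(\varphi)A(\varphi)^{-1}b_F(\varphi),
\end{equation}
with $c_{F,G}$ independent of $\varphi$. We also require polynomial scaling:
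locally in $\cU$ there is an $M$ such that
\begin{equation}\label{tame}
\frac{\|r_G\|\,\|b_F\|}{\|A\|}\le
\Big(1+\omega+\|\varphi\|_{C^M}+\|F\|_{C^M}+\|G\|_{C^M}
+\frac1{\dist(\supp F\cup\supp G,D_\varphi)}\Big)^M .
\end{equation}
\end{definition}

Thus one solves $Ax=b_F$ and evaluates the scattered field from $x$. The
constant $c_{F,G}$ accounts for the incoming field. Densities are pulled back
to $\Sigma$, so that $X$ and $Y$ do not depend on $\varphi$. They may be $L^2$
spaces, Sobolev spaces or Maxwell trace spaces, with any $\omega$-dependent
weights for which \eqref{tame} holds. That condition only prevents
superpolynomially large factors from being hidden in the pre- and
post-processing.

\begin{definition}\label{orderdef}
A map $T$ from embeddings to a vector space has {\bf order} $d$ and
{\bf range} $\rho\ge0$ if
\[
\sum_{S\subset\{0,\dots,d\}}(-1)^{|S|}\,T\Big(\varphi+\sum_{j\in S}g_j\Big)=0
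\]
whenever all terms are defined and the supports of the smooth displacements
$g_0,\dots,g_d$ are at mutual distances greater than $\rho$. A formulation has
order $d\ge1$ and range $\rho$ if $A$, $b_F$ and $r_G$ do. Both $d$ and $\rho$
may depend on $\omega$.
\end{definition}

Equivalently, for any number of displacements $g_1,\dots,g_N$ separated in this
way, $T(\varphi+\sum t_jg_j)$ is a polynomial of degree at most $d$ in
$t\in\{0,1\}^N$. In particular, sums preserve the order, and orders add under
composition.

Traces of the incoming field, surface differential operators, and
multiplication by functions of the normal or the curvatures have order $1$ and
range $0$. An integral operator, singular or not, whose kernel depends on
$\varphi$ only through its derivatives at the source and target points has
order $2$ and range $0$, since at most two of the $g_j$ affect a given value of
the kernel. Hence the DFIE, with or without rescaling, has order $2$ and range
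$0$. It satisfies \eqref{tame} in $L^2$, because its diagonal blocks are
compact perturbations of fixed nonzero multiples of the identity. The
M\"uller, PMCHW, charge-current and Dirac equations also have finite order.
So do their products with any fixed number of Calder\'on or
complex-wavenumber regularizers. A positive range allows, in addition,
arbitrary computations on patches of diameter $\rho$, such as exact local
solves.

We write $\cond A=\|A\|\,\|A^{-1}\|$, with $\cond A=\infty$ if $A$ is not
invertible. If $X=Y$, we let $\iter A$ be the least $n$ such that, for every
$b$, some polynomial $p$ of degree at most $n$ with $p(0)=1$ satisfies
$\|p(A)b\|\le\|b\|/2$. This is the number of GMRES steps needed to halve the
residual in the worst case. We call $\varphi$ {\em nonconvex} if some geodesic
$\gamma$ of $\varphi(\Sigma)$ has $\gamma''\cdot\bn>0$ at some point. This is
so whenever a component of $D_\varphi$ is not convex, and in particular for
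every surface of positive genus.

Our main result is the following.

\begin{thm}\label{mainthm}
Consider a formulation of order $d$ and range $\rho$, and let $\varphi\in\cU$
be smooth and nonconvex. Let $N=N(\omega)$ be positive integers with
\[
N\le\omega^{\frac1{m+1}-\delta}\ \text{ for some }\delta>0\quad(m<\infty),
\qquad N=\omega^{o(1)}\quad(m=\infty).
\]
There are constants $c_0=c_0(\varphi)>0$ and $c>0$ such that, if
$\rho N\le c_0$, the following hold for all large $\omega$.
\begin{enumerate}
\item[(i)] There are smooth embeddings $\varphi_\omega$, tending to $\varphi$
in $C^m$, with
\[
\cond A(\varphi_\omega)\ge \frac{c\,N}{d^3\log\omega}.
\]
\item[(ii)] If $X=Y$ and $\cond A$ is bounded by a power of $\omega$ in a
neighborhood of $\varphi$, there are smooth embeddings $\varphi'_\omega$,
tending to $\varphi$ in $C^m$, with
\[
\iter A(\varphi'_\omega)\ge \frac{c\,\sqrt{N/d}}{\log\omega}.
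\]
\end{enumerate}
\end{thm}

\begin{proof}
See Section \ref{condsec}.
\end{proof}

For $m=2$, bounded order and $\rho=O(\omega^{-1/3})$, we obtain the lower
bounds $\omega^{1/3-\delta}$ and $\omega^{1/6-\delta}$ for every $\delta>0$.
The growth of the condition number is also seen on fixed obstacles.

\begin{cor}\label{generic}
Consider a formulation of bounded order and range $O(\omega^{-1/3})$ on a set
$\cU$ of nonconvex embeddings. Suppose that, for each $\omega$, $A$ extends to
a nowhere vanishing, norm continuous function on $\cU$. If $m<\infty$, then for
all $\varphi$ in a dense $G_\delta$ subset of $\cU$,
\[
\limsup_{\omega\to\infty}\frac{\log\cond A(\varphi)}{\log\omega}\ge\frac1{m+1}.
\]
If $m=\infty$ and $1\le f(\omega)=\omega^{o(1)}$, then
$\cond A(\varphi)/f(\omega)$ is unbounded as $\omega\to\infty$ for all
$\varphi$ in a dense $G_\delta$ subset of $\cU$.
\end{cor}

\begin{proof}
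See Section \ref{condsec}.
\end{proof}

The lower bound on the condition number is essentially attained.

\begin{thm}\label{sharpthm}
Every embedding has a $C^2$ neighborhood on which, for any
$\rho=\rho(\omega)\in(0,1]$, there is a formulation of order $1$ and range
$\rho$ with $\cond A\le C/\rho$ for $\omega\ge\omega_0$.
\end{thm}

\begin{proof}
See Appendix \ref{appsharp}.
\end{proof}

Consequently, on a small $C^2$ neighborhood of a nonconvex obstacle, the best
growth exponent among formulations of bounded order and range $\omega^{-1/3}$
is exactly $1/3$. For larger ranges $\omega^{-1/3+\delta}\le\rho\le1$, the best
condition number is $1/\rho$, up to a factor $C\log\omega$.

\begin{remark}
The formulation in Theorem \ref{sharpthm} has volume unknowns. We do not claim
that a combination of classical layer potentials attains the exponent $1/3$.
\end{remark}

The phenomenon is not confined to penetrable obstacles.

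\begin{thm}\label{acoustic}
Theorem \ref{mainthm} and Corollary \ref{generic} hold for formulations of the
exterior Dirichlet problem for $\Delta+\omega^2$, provided that the obstacles
in $\cU$ are star-shaped.
\end{thm}

\begin{proof}
See Appendix \ref{appparity}.
\end{proof}

\section{Whispering gallery scaling}

A wave can travel along a concave wall of curvature $\kappa$, confined to a
layer of thickness $\omega^{-2/3}$ \cite{BK}. It undergoes about
$\omega^{1/3}$ reflections per unit length, at a grazing angle of order
$\omega^{-1/3}$. The loss in each reflection is proportional to that angle, so
a fixed fraction of the wave survives, even on an absorbing wall.

Now displace the wall by $h$ over a length $\ell\gg\omega^{-1/3}$. The wave
follows the wall, and its path is shortened by about $\kappa h\ell$. A bump of
height $h\approx1/(\omega\ell)$ therefore reverses its sign. The $C^m$ norm of
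this bump is about $1/(\omega\ell^{m+1})$, and there is room for about $1/\ell$
bumps. This explains the exponent $1/(m+1)$. The precise statement is as
follows.

\begin{thm}\label{paritythm}
Let $\Gamma$ be smooth and nonconvex, and let $\delta>0$. For all large
$\omega$ and all integers $1\le N\le\omega^{1/3-\delta}$ there are
$h_1,\dots,h_N\in C^\infty(\Gamma)$ and fields $F,G\in C_c^\infty(B)^6$ with the
following properties. For $t\in\{0,1\}^N$, let $D_t$ be the obstacle bounded by
\[
\Gamma_t=\Big\{\bx+\sum_j t_jh_j(\bx)\,\bn(\bx):\ \bx\in\Gamma\Big\},
\]
let $R_t$ be its solution operator, and let $|t|=\sum t_j$.
\begin{enumerate}
\item[(a)] The supports of the $h_j$ are at mutual distances at least
$c(\Gamma)/N$, and $\|h_j\|_{C^i}\le C_iN^{i+1}/\omega$ for all $i\ge0$.
\item[(b)] $F$ and $G$ are bounded in $L^2$, their $C^i$ norms are at most
$C_i\omega^{i+1}$, and their supports are at distance at least $c/\omega$ from
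every $D_t$.
\item[(c)] For every $t$,
\begin{equation}\label{parity}
(-1)^{|t|}\,\Re\langle R_tF,G\rangle\ge c .
\end{equation}
\end{enumerate}
The constants are positive and independent of $\omega$, $N$ and $t$.
\end{thm}

\begin{proof}
See Appendices \ref{appscalar} and \ref{appparity}.
\end{proof}

\section{Condition numbers and polynomial degree}\label{condsec}

We will use one elementary fact \cite{MP}: a real polynomial $Q$ with
$(-1)^{|t|}Q(t)>0$ on $\{0,1\}^N$ has degree at least $N$. Indeed,
$\sum_t(-1)^{|t|}Q(t)=0$ for every monomial $Q$ that omits a variable.

\begin{lemma}\label{polylemma}
Let $A(t):X\to Y$, $b(t)\in Y$ and $r(t)\in X^*$ be polynomials of degree at
most $d$ on $\{0,1\}^N$. Let $L\ge1$, $0<c\le1$ and $c_*\in\mathbb C$. Suppose
that, for all $t$,
\[
\cond A\le\cK,\qquad \|r\|\,\|b\|\le L\|A\|,\qquad
(-1)^{|t|}\,\Re\big(c_*+rA^{-1}b\big)\ge c .
\]
Then, with an absolute constant $C$,
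\begin{equation}\label{condbound}
N\le Cd^3\,\cK\log(4L\cK/c).
\end{equation}
If $X=Y$ and $\iter A(t)\le n_0$ for all $t$, then also
\begin{equation}\label{iterbound}
N\le Cd\,n_0^2\log^2(4L\cK/c).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{condbound} we may assume that $N\ge8d^2$. Let
$\alpha=\max_t\|A(t)\|$, attained at $t^*$. We first find a large subcube on
which $\|A\|\ge\alpha/2$, by the block sensitivity argument of \cite{NS}.
Choose $8d^2$ disjoint blocks of $\lfloor N/8d^2\rfloor$ coordinates. Suppose
that for each block $i$ there is a point $t^{(i)}$, differing from $t^*$ only
in that block, with $\|A(t^{(i)})\|<\alpha/2$. Choose unit vectors $x,y$ such
that $g(t)=\Re\langle A(t)x,y\rangle/\alpha$ satisfies $g(t^*)\ge3/4$.
Starting from $t^*$, change each block $i$ to its value in $t^{(i)}$,
independently with probability $p$. The expected value of $g$ is a polynomial
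$P(p)$ of degree at most $d$, with $|P|\le1$ on $[0,1]$, and
\[
P'(0)=\sum_i\big(g(t^{(i)})-g(t^*)\big)<-2d^2 .
\]
This contradicts Markov's inequality $|P'|\le2d^2$. Hence $\|A\|\ge\alpha/2$
on a subcube of dimension at least $N/16d^2$.

On that subcube the spectrum of $T=A^*A/\alpha^2$ lies in $[1/(4\cK^2),1]$. A
scaled Chebyshev polynomial $q(\lambda)=1-\lambda q_1(\lambda)$ of degree $n$
satisfies $|q|\le2e^{-n/\cK}$ on this interval. Since
\[
A^{-1}-\alpha^{-2}q_1(T)A^*=q(T)A^{-1},
\]
the polynomial $\alpha^{-2}r\,q_1(T)A^*b$, of degree at most $(2n+1)d$, differs
from $rA^{-1}b$ by at most $2e^{-n/\cK}L\cK$. This is less than $c$ for
$n=\lceil\cK\log(4L\cK/c)\rceil$. Adding $c_*$ and taking the real part, we
obtain a polynomial with the sign of $(-1)^{|t|}$ on the subcube. Thus
$N/16d^2\le(2n+1)d$, which proves \eqref{condbound}.

For \eqref{iterbound}, let $k=\lceil\log_2(4L\cK/c)\rceil$ and $n=kn_0$.
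Applying the definition of $\iter$ $k$ times shows that, for each $t$, a
polynomial of degree at most $n$ reduces the residual to $2^{-k}\|b\|$. Let
$a(t)\in\mathbb C^n$ minimize
\[
\Big\|b-\sum_{j=1}^na_jA^jb\Big\|^2+\eta|a|^2,
\]
and put $x=\sum a_jA^{j-1}b$. As the cube is finite, we can fix $\eta>0$ so
small that $\|b-Ax\|\le2^{1-k}\|b\|$ for all $t$. Then
$|rx-rA^{-1}b|\le2^{1-k}L\cK<c$. The determinant $\Delta(t)$ of the normal
equations is positive. By Cramer's rule, $\Delta$ and $\Delta a_j$ are
polynomials in $t$ of degree at most $2n(n+1)d$. Therefore
$\Delta\,\Re(c_*+rx)$ is a polynomial of degree at most $(2n+1)(n+1)d$ with the
sign of $(-1)^{|t|}$. This proves \eqref{iterbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem \ref{paritythm} to $\Gamma=\varphi(\Sigma)$, and put
$\varphi_t=\varphi+\sum t_j(h_j\bn)\circ\varphi$. By (a) and the assumption on
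$N$, $\varphi_t\to\varphi$ in $C^m$, uniformly in $t$. If $c_0$ is small, the
displacements have supports more than $\rho$ apart. Hence $A(\varphi_t)$,
$b_F(\varphi_t)$ and $r_G(\varphi_t)$ are polynomials of degree at most $d$ in
$t$. By (a), (b) and \eqref{tame}, we have $\|r_G\|\,\|b_F\|\le L\|A\|$, where
$L$ is a fixed power of $\omega$.

Let $\cK=\max_t\cond A(\varphi_t)$. If $\cK\ge\omega$, then (i) is immediate.
Otherwise, \eqref{repr} and \eqref{parity} allow us to apply Lemma
\ref{polylemma}, with $\log(4L\cK/c)\le C\log\omega$, and (i) follows from
\eqref{condbound}. Under the hypothesis of (ii) the logarithm obeys the same
bound, and we use \eqref{iterbound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
For $m<\infty$, let $f(\omega)=\omega^a$ with $0<a<1/(m+1)$. The condition
number is a continuous map from the nonzero operators to $[1,\infty]$, so the
sets
\[
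\cU_j=\{\varphi\in\cU:\ \cond A(\varphi)>jf(\omega)\text{ for some }\omega>j\}
\]
are open. Theorem \ref{mainthm}, with $N=\lceil f(\omega)\log^2\omega\rceil$,
shows that every smooth $\varphi\in\cU$ lies in the closure of $\cU_j$. Thus
$\cU_j$ is dense. We apply Baire's theorem to the intersection over $j$ and,
if $m<\infty$, over rational $a$.
\end{proof}

\section{Conclusions}

Equations such as the DFIE are uniformly stable on every bounded frequency
interval. We have shown that no equation of fixed order extends this property
to all frequencies and all smooth shapes, although scattering from an
absorbing obstacle is itself uniformly stable at high frequency. One concave
direction on the boundary suffices, and trapping plays no role. On surfaces of
class $C^2$, the loss is at least $\omega^{1/3-\delta}$.

The result also indicates what a frequency-independent preconditioner must do.
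By Theorem \ref{mainthm}, it must either have an order that grows with
$\omega$, or perform nonlocal computations on a scale that is not much smaller
than the obstacle. Sweeping methods, global coarse solves and direct
factorizations are of this kind, and are not excluded.

Several questions remain open. We have not treated lossless dielectrics or
perfect conductors, for which our stability estimate is not available. We do
not know whether the exponent $1/6$ for GMRES is sharp. Finally, our bounds
concern neighborhoods of a surface, or generic surfaces, and make no assertion
about a single prescribed one.

\appendix

\section{Proof of Theorem \ref{stabthm}}\label{appstab}

We combine an estimate at the scale of the wavelength with a Morawetz
identity. For the use of such identities with lossless star-shaped media, see
\cite{CMS}. All constants below depend only on the material, on $B$, on $C^2$
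bounds for a finite atlas of $\Gamma$ and on the width of a tubular
neighborhood. They are therefore uniform under small $C^2$ perturbations.

By the symmetry $(\bE,\bH,\epsilon,\mu)\mapsto(\bH,-\bE,\mu,\epsilon)$, we may
assume that $\Im\epsilon>0$. Let $U=RF$ and
\[
\cN=\|(1+|\bx|)^{-1}U\|_{L^2(\bbR^3)}+\|F\|,\qquad
D_\omega=\{\bx:\dist(\bx,D)<1/\omega\}.
\]
Unlabeled norms are $L^2$ norms. The quantity $\cN$ is finite because
$U=O(1/|\bx|)$ at infinity. By \eqref{poynting},
\begin{equation}\label{absorb}
\omega\|\bE\|^2_{L^2(D)}+\lim_{r\to\infty}\int_{|\bx|=r}|U|^2\le C\|F\|\,\cN .
\end{equation}

\begin{lemma}\label{layerlemma}
For large $\omega$,
$\ \|U\|_{L^2(D_\omega)}\le C\big(\|\bE\|_{L^2(D)}+\cN/\omega\big)$.
\end{lemma}

\begin{proof}
Near $\Gamma$ we use the $C^1$ coordinates $\bx=\gamma(x')+\nu\bn(x')$, with
metric $g$. The covariant components of $\bE$ and $\bH$ satisfy
\eqref{maxwell} with $\sM$ replaced by $\sM T$, where
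$T=(\det g)^{1/2}g^{-1}$ and $\sM$ depends only on the sign of $\nu$. We have
$T=T_0(x')+O(|\nu|)$. The matrix $T_0$ is of class $C^1$, is positive definite,
and does not couple normal and tangential components. We extend it to $\bbR^2$
with the same properties. Let $V$ be the field multiplied by a fixed cutoff
supported in the chart. With $\cL_0=\cC-i\omega\sM T_0$,
\begin{equation}\label{flat}
\|(1+\omega|\nu|)^{-1}\cL_0V\|\le C\cN .
\end{equation}
Let $\Psi$ be a smooth Fourier cutoff in $x'$, equal to $1$ for frequencies up
to $p\,\omega$ and to $0$ above $2p\,\omega$, where $p\ge1$ is fixed below.
Since $\|[\Psi,T_0]\|\le C/\omega$, both $V_1=\Psi V$ and $V_2=V-V_1$ satisfy
\eqref{flat}.

{\em High frequencies.} Suppose that $W=(\bE',\bH')$ has tangential frequencies
at least $p\,\omega$. Split it into curl-free and divergence-free parts,
$W=W_\parallel+W_\perp$. Then
\[
p\,\omega\|W_\perp\|\le\|\cC W\|\le\|\cL_0W\|+C\omega\|W\| .
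\]
Pairing the first component of $\cL_0W$ with $\bE'_\parallel$ removes the
curl. By \eqref{material}, $1$ and $\epsilon$ lie in an open half-plane whose
boundary passes through $0$. Hence the remaining form, evaluated on
$\bE'_\parallel$, has modulus at least $c\|\bE'_\parallel\|^2$. The same
applies to $\bH'$, and so
\[
\omega\|W_\parallel\|\le C\big(\|\cL_0W\|+\omega\|W_\perp\|\big).
\]
Fixing $p$ large, we obtain $\omega\|W\|\le C\|\cL_0W\|$. We take
$W=e^{-\eta\omega|\nu|}V_2$. By \eqref{flat},
$\|\cL_0W\|\le C_\eta\cN+\eta\omega\|W\|$, and for small $\eta$ the last term
can be absorbed. Thus $\|V_2\|_{L^2(|\nu|<1/\omega)}\le C\cN/\omega$.

{\em Low frequencies.} Regard $V_1=(\bE_1,\bH_1)$ as a function of
$\tau=\omega\nu\in(-1,1)$ with values in $L^2(\bbR^2)$, whose norm we denote by
$|\cdot|$. Let $v$ consist of its four tangential components, and let $f$ be
the norm of $\omega^{-1}\cL_0V_1$ in $L^2(-1,1)$. On the range of $\Psi$, the
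operator $\omega^{-1}\nabla_{x'}$ is bounded. The two normal equations
therefore express the normal components of $V_1$ boundedly in terms of $v$ and
the source. The other four equations become an ordinary differential equation
for $v$ with bounded operator coefficients. By Gronwall's inequality,
\begin{equation}\label{gronwall}
|v(\tau)-v(0)|\le C\big(|\tau|\,|v(0)|+f\big),\qquad
\|V_1\|_{L^2(-1,1)}\le C\big(|v(0)|+f\big).
\end{equation}
For $\tau<0$, Faraday's law expresses the tangential part of $\bH_1$ in terms
of $\partial_\tau\bE_1$, $\bE_1$ and the source, with bounded coefficients
independent of $\tau$. Average $v$ against a smooth nonnegative function of
integral one supported in $(-\eta,0)$, and integrate by parts. The average is
bounded by $C_\eta(\|\bE_1\|_{L^2(-1,0)}+f)$, and by \eqref{gronwall} it
differs from $v(0)$ by at most $C(\eta|v(0)|+f)$. For small $\eta$ this bounds
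$|v(0)|$, and hence $\|V_1\|_{L^2(-1,1)}$, by $C(\|\bE_1\|_{L^2(-1,0)}+f)$.
Returning to the variable $\nu$ and summing over the charts proves the required
estimate on the layer $|\nu|<1/\omega$.

{\em The interior.} Let $W=(\bE',\bH')$ have compact support in $D$. Pairing
the two components of $\cL W$ with $\bE'$ and $\bH'$ and integrating by parts
gives
\[
\omega\,\Im\epsilon\,\|\bE'\|^2\le\|\cL W\|\,\|W\|,\qquad
\omega|\mu|\,\|\bH'\|^2\le\omega|\epsilon|\,\|\bE'\|^2+\|\cL W\|\,\|W\|.
\]
Thus $\omega\|W\|\le C\|\cL W\|$. We apply this to $W=\zeta U$, where
$\zeta\in C_c^\infty(D)$ equals $1$ on the part of $D$ outside the layer and
$|\nabla\zeta|\le C\omega$. The lemma follows.
\end{proof}

Together with \eqref{absorb}, the lemma gives
\begin{equation}\label{near}
\omega\|U\|^2_{L^2(D_\omega)}\le C\big(\|F\|\,\cN+\cN^2/\omega\big).
\end{equation}
Now split $F=F_\parallel+F_\perp$ in $\bbR^3$. Both parts are
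$O(\|F\|\,|\bx|^{-3})$ at infinity, so $\|(1+|\bx|)F_\perp\|\le C\|F\|$. Outside
$\overline D$, the field $U'=(\bE',\bH')=U-iF_\parallel/\omega$ satisfies
$\cL U'=F_\perp$. It is therefore divergence-free and locally in $H^1$. The
stress tensor
\[
\mathbb T=\tfrac12|U'|^2I-\Re\big(\bE'\otimes\overline{\bE'}
+\bH'\otimes\overline{\bH'}\big)
\]
has divergence $\Re\big(\overline{\bE'}\times(\nabla\times\bE')+
\overline{\bH'}\times(\nabla\times\bH')\big)$. On substituting the equations,
the terms containing $\omega$ cancel, so that
$|\nabla\cdot\mathbb T|\le|F_\perp|\,|U'|$.

Let $\boldsymbol X=\bx/(1+r)$, with $r=|\bx|$. The matrix
$\nabla\boldsymbol X$ has radial eigenvalue $(1+r)^{-2}$ and tangential
eigenvalues $(1+r)^{-1}$. It follows that
$\mathbb T:\nabla\boldsymbol X\ge\frac12(1+r)^{-2}|U'|^2$. Let $\zeta$, with
values in $[0,1]$, vanish near $\overline D$ and equal $1$ outside $D_\omega$,
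with $|\nabla\zeta|\le C\omega$. Integrating the divergence of
$\zeta\,\mathbb T\boldsymbol X$, we find
\[
\int\frac{\zeta|U'|^2}{2(1+r)^2}\le\frac12\lim_{r\to\infty}\int_{|\bx|=r}|U|^2
+\int|F_\perp|\,|U'|+C\omega\|U'\|^2_{L^2(D_\omega)} .
\]
By \eqref{absorb}, \eqref{near} and $\|U-U'\|\le\|F\|/\omega$, this yields
$\cN^2\le C(\|F\|\,\cN+\cN^2/\omega)$. For large $\omega$ we conclude that
$\cN\le C\|F\|$, and then, by \eqref{near}, that
\begin{equation}\label{dual}
\|RF\|_{L^2(B)}+\omega^{1/2}\|RF\|_{L^2(D)}\le C\|F\| .
\end{equation}
Finally, Lorentz reciprocity states that $\int RF\cdot JG=\int JF\cdot RG$,
where $J(\bE,\bH)=(\bE,-\bH)$. Applying \eqref{dual} to an arbitrary
$G\in L^2(B)^6$ gives \eqref{stab}. \qed

\section{The scalar boundary layer problem}\label{appscalar}

We use the parabolic equation for whispering gallery waves \cite{BK} and an
adiabatic expansion of standard type \cite{Nenciu}. Since the wall varies on a
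scale that shrinks with $\omega$, we give the construction in full.

Near a concave direction, choose geodesic parallel coordinates $\gamma(s,y)$
on $\Gamma$, for $0\le s\le3s_0$ and $|y|\le2y_0$. The metric is
$ds^2+\mathfrak g^2dy^2$, and $\kappa=\gamma_{ss}\cdot\bn\ge c>0$. We write
$\bx=\gamma+\nu\bn$ and set
\[
\theta=\omega^{-1/3},\qquad \ell=\frac{s_0}{2N+1},\qquad
\Lambda=\frac\ell\theta\ge c\,\omega^\delta,\qquad s_j=s_0+(2j-1)\ell
\quad(1\le j\le N).
\]
Fix a real $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$, and let
\begin{equation}\label{bumps}
h_j(s,y)=\frac{\alpha_j(y)}{\omega\ell\,\kappa(s,y)}\,
\psi\Big(\frac{s-s_j}\ell\Big),\qquad h=\sum_jt_jh_j .
\end{equation}
The functions $\alpha_j$, chosen below, take values in $[2,4]$ and have
uniformly bounded derivatives. To define $h_j$ on all of $\Gamma$, we multiply
it by a fixed cutoff in $y$ which equals $1$ for $|y|\le y_0$. The wave will be
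supported in $|y|<y_0$, so we omit this cutoff from the notation. Part (a) of
Theorem \ref{paritythm} is then clear. Moreover,
\begin{equation}\label{hsize}
h=O(\theta^2\Lambda^{-1}),\qquad h_s=O(\theta\Lambda^{-2}),\qquad
h_{ss}=O(\Lambda^{-3}).
\end{equation}
Each further derivative in $s$ costs a factor $O(1/\ell)$, and each derivative
in $y$ a factor $O(1)$.

Let $z=(\nu-h)/\theta^2$, so that the exterior of $D_t$ is locally $z>0$. We
denote by $\cS$ the class of functions $f(s,y,z)$, $z\ge0$, for which each of
\[
z^i(\theta\partial_s)^j(\theta\partial_y)^k\partial_z^lf
\]
is bounded uniformly in $\omega$, $N$ and $t$. By \eqref{hsize}, $\cS$ is
preserved by $\theta\partial_s$ and $\theta\partial_y$ taken at fixed $\nu$, by
$\theta^2\partial_\nu$, and by multiplication by $\nu/\theta^2$. The parabolic
operator is
\[
\cP=\partial_\nu^2+2i\omega\,\partial_s-2\omega^2\kappa\nu ,
\]
with $\partial_s$ taken at fixed $\nu$.

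\begin{lemma}\label{scalarlemma}
The $\alpha_j$ can be chosen so that, for every $t$, there is a $u_t\in\cS$
with
\[
\cP u_t\in\theta^{-2}\cS,\qquad u_t|_{z=0}=0,\qquad \int_0^\infty|u_t|^2dz=1,
\]
and such that $u_t=u_0$ for $s\le s_0$ and $u_t=(-1)^{|t|}u_0$ for $s\ge2s_0$.
\end{lemma}

\begin{proof}
We pass to the frame moving with the wall. For a real function $\lambda(s,y)$,
put
\begin{equation}\label{ansatz}
u=e^{i\Theta+ih_sz/\theta}\,w(s,y,z),\qquad
\Theta=\int_0^s\Big(\tfrac12\omega h_s^2-\omega\kappa h-\frac\lambda\theta\Big)ds .
\end{equation}
A direct computation gives
\begin{equation}\label{moving}
\cP u=-2\theta^{-4}e^{i\Theta+ih_sz/\theta}\,(T_K-i\theta\partial_s-\lambda)w,
\qquad T_K=-\tfrac12\partial_z^2+Kz,
\end{equation}
where $K=\kappa+h_{ss}\ge c$, and $\partial_s$ is now taken at fixed $z$.

The operator $T_K$ on $z>0$, with a Dirichlet condition, has a simple lowest
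eigenvalue $\lambda_0(K)$. Its real normalized eigenfunction $w_0(K)$ is a
shifted and scaled Airy function. The inverse of $T_K-\lambda_0$ on
$w_0^\perp$ preserves Schwartz functions on $z\ge0$. All these objects depend
smoothly on $K$, as the scaling $z\mapsto K^{1/3}z$ shows. For $j\ge1$, define
$\lambda_j$ and $w_j\perp w_0$, with $w_j|_{z=0}=0$, by
\[
\lambda_j=-i\langle\theta\partial_sw_{j-1},w_0\rangle,\qquad
(T_K-\lambda_0)w_j=i\theta\partial_sw_{j-1}+\sum_{l=1}^j\lambda_lw_{j-l}.
\]
Let $k_l=(\theta\partial_s)^lK=O(\Lambda^{-l})$, and give $k_l$ the weight $l$.
By induction, $w_j$ and $\lambda_j$ are polynomials in $k_1,\dots,k_j$,
homogeneous of weight $j$, with coefficients that are smooth in $K$ (and, for
$w_j$, Schwartz in $z$). Fix $J\ge2/(3\delta)$, and let $\tilde w$,
$\tilde\lambda$ be the sums over $0\le j<J$. Then
$(T_K-i\theta\partial_s-\tilde\lambda)\tilde w$ consists of terms of weight at
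least $J$, and belongs to $\Lambda^{-J}\cS\subset\theta^2\cS$.

We have $\|\tilde w\|_{L^2(dz)}=1+O(\Lambda^{-1})$. The pair
\[
w=\tilde w/\|\tilde w\|,\qquad
\lambda'=\tilde\lambda+i\theta\partial_s\log\|\tilde w\|
\]
therefore also has its residual in $\theta^2\cS$. Since $\|w\|=1$, the number
$\langle(T_K-i\theta\partial_s)w,w\rangle$ is real. Pairing the residual with
$w$ shows that $(\Im\lambda')\,w\in\theta^2\cS$. We may thus take
$\lambda=\Re\lambda'$. By \eqref{hsize}, all derivatives
$(\theta\partial_s)^j(\theta\partial_y)^k\Theta$ with $j+k\ge1$ are bounded.
Hence $u\in\cS$, and $\cP u\in\theta^{-2}\cS$ by \eqref{moving}.

It remains to adjust the phase. Both $w$ and $\lambda$ are fixed smooth
functions of $K,k_1,\dots,k_J$. Outside the bumps they therefore agree with
their values for $t=0$. The change in $\Theta$ across bump $j$, relative to
$t=0$, depends only on that bump. When $t_j=1$ and $\alpha_j(y)=\alpha$, it is
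\[
-\alpha+\frac\omega2\int_{s_j}^{s_j+\ell}h_s^2\,ds
-\frac1\theta\int_{s_j}^{s_j+\ell}\big(\lambda-\lambda|_{t=0}\big)ds
=-\alpha+O(\Lambda^{-3})+O(\Lambda^{-2}),
\]
by \eqref{bumps} and \eqref{hsize}. The error bounds hold with all derivatives
in $(\alpha,y)$. By the implicit function theorem, there is a function
$\alpha_j(y)=\pi+O(\Lambda^{-2})$, with uniformly bounded derivatives, for
which this change is exactly $-\pi$.
\end{proof}

\section{Proof of Theorems \ref{paritythm} and \ref{acoustic}}\label{appparity}

We multiply $u=u_t$, and the interior field below, by a fixed cutoff in $\nu$.
The resulting errors are $O(\omega^{-\infty})$. Note that functions in $\cS$
have norm $O(\theta)$ in $L^2(d\bx)$. We use the right-handed frame
$\be_1=\gamma_s$, $\be_2=\bn\times\be_1$, $\be_3=\bn$, in which
$\partial_s\be_1=\kappa\be_3$.

\medskip\noindent
{\em The exterior field.} In the coordinates $(s,y,\nu)$ we have
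\[
g^{ss}=1+2\kappa\nu+O(\nu^2),\qquad g^{sy}=O(\nu),\qquad
\Delta s=(\log\mathfrak g)_s+O(\nu).
\]
Since $\omega=\theta^{-3}$, it follows that, for $f\in\cS$,
\begin{align}
e^{-i\omega s}(\Delta+\omega^2)(e^{i\omega s}f)
&\in\cP f+i\omega(\log\mathfrak g)_sf+\theta^{-2}\cS,\label{helm}\\
e^{-i\omega s}\,\omega^{-1}\nabla(e^{i\omega s}f)
&\in if\be_1+\theta f_z\be_3+\theta^2\cS.\label{grad}
\end{align}
By \eqref{material}, $\epsilon\mu\notin[0,\infty)$, so there is a $\beta$ with
$\beta^2=\epsilon\mu-1$ and $\Im\beta>0$. For a vector $\ba=\sum a_j\be_j$, put
\begin{equation}\label{cdef}
\bc=\sum c_j\be_j
=ia_3\,\be_1+\frac{i\mu}\beta a_2\,\be_2+\frac{i\epsilon}\beta a_3\,\be_3 .
\end{equation}
Let $\ba(s,y)$ solve the linear ordinary differential equation
\begin{equation}\label{transport}
\partial_s\ba+\tfrac12(\log\mathfrak g)_s\,\ba=i\kappa\,\bc,\qquad
\ba(0,y)=\chi(y)\be_2,
\end{equation}
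where $0\ne\chi\in C_c^\infty(-y_0,y_0)$. The solution does not depend on
$\omega$ or $t$. Its first component satisfies
$\partial_sa_1+\frac12(\log\mathfrak g)_sa_1=i\kappa c_1+\kappa a_3=0$, so that
$a_1=0$. Define
\[
\bW=e^{i\omega s}\big(\ba\,u+\theta\,\bc\,u_z\big).
\]
We have $\theta u_z=\omega^{-1}\partial_\nu u$ and
$\cP\partial_\nu u=\partial_\nu\cP u+2\omega^2\kappa u$. Applying \eqref{helm}
to the Cartesian components of $\bW$, we obtain
\[
e^{-i\omega s}(\Delta+\omega^2)\bW\in
\omega\big(2i\partial_s\ba+i(\log\mathfrak g)_s\ba+2\kappa\bc\big)u
+\theta^{-2}\cS .
\]
The first term vanishes by \eqref{transport}. We now let $U=(\bE,\bH)$ outside
$D_t$, with
\[
\bE=\bW+\omega^{-2}\nabla\nabla\cdot\bW,\qquad
\bH=(i\omega)^{-1}\nabla\times\bW .
\]
Then $\cL U=\big(-i\omega^{-1}(\Delta+\omega^2)\bW,\,0\big)$, which has $L^2$
norm $O(\theta^2)$. Since $a_1=0$ and $ic_1+a_3=0$, \eqref{grad} gives
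$\omega^{-1}\nabla\cdot\bW\in\theta^2e^{i\omega s}\cS$. Consequently,
\begin{equation}\label{fields}
\begin{aligned}
e^{-i\omega s}\bE&\in\ba\,u+\theta\,\bc\,u_z+\theta^2\cS,\\
e^{-i\omega s}\bH&\in\be_1\times\ba\,u
+\theta\,(ia_2\be_1-c_3\be_2+c_2\be_3)\,u_z+\theta^2\cS .
\end{aligned}
\end{equation}

\medskip\noindent
{\em The interior field.} Let $\bq=\be_1-\beta\be_3$ and
$\bp=\be_3+\beta\be_1$, so that $\bq\times\be_2=\bp$ and
$\bq\times\bp=-\epsilon\mu\,\be_2$. The vectors
\[
\bE^-=c_2\be_2+\frac{c_3}\epsilon\bp,\qquad \bH^-=-c_3\be_2+\frac{c_2}\mu\bp
\]
satisfy the plane wave relations $\bq\times\bE^-=\mu\bH^-$ and
$\bq\times\bH^-=-\epsilon\bE^-$. For $\xi=\nu-h<0$, set
\[
U=\theta\,u_z|_{z=0}\;e^{i\omega(s-\beta\xi)}\,(\bE^-,\bH^-).
\]
We have $\nabla(s-\beta\xi)=\bq+O(\theta+|\xi|)$, and the amplitude has
bounded first derivatives. Hence
\begin{equation}\label{intres}
|U|\le C\theta e^{-c\omega|\xi|},\qquad
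|\cL U|\le C\omega\theta^2e^{-c\omega|\xi|} .
\end{equation}
On $\Gamma_t$ we have $u=0$. By \eqref{cdef} and \eqref{fields}, the $\be_1$
and $\be_2$ components of the interior and exterior traces agree up to
$O(\theta^2)$. Their $\be_3$ components are $O(\theta)$, and the normal to
$\Gamma_t$ is $\be_3+O(\theta)$. The part of the jump that is tangent to
$\Gamma_t$ is therefore a function $j(s,y)=O(\theta^2)$, whose first
derivatives are $O(\omega\theta^2)$. We remove it by adding
$j(s,y)e^{\omega\xi}$ to the interior field, which preserves \eqref{intres}.

The field $U$ now has continuous tangential components. By \eqref{intres},
$\omega^{-1/2}\|\cL U\|_{L^2(D_t)}=O(\theta^2)$. Thus
$\|\cL U\|_*=O(\theta^2)$ on the coordinate patch.

\medskip\noindent
{\em The source and the detector.} Let $\zeta\in C_c^\infty(0,3s_0)$ equal $1$
near $[s_0,2s_0]$ and be monotone on either side. Put
\[
Q_t=\theta^{-1}\zeta(s)\,U,\qquad
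Y_t=\theta^{-1}e^{i\omega s}u_t\,(\ba,\ \be_1\times\ba),
\]
with $Y_t=0$ in $D_t$. We have
$\cL(\zeta U)=\zeta\cL U+\zeta'\,(-\nabla s\times\bH,\ \nabla s\times\bE)$. By
\eqref{fields} and \eqref{intres},
\begin{equation}\label{quasi}
\|Q_t-\zeta Y_t\|=O(\theta),\qquad \|\cL Q_t-\zeta'Y_t\|_*=O(\theta).
\end{equation}
Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on
$[2,\infty)$, and define
\[
F=\eta(\omega\nu)\,\zeta'\,Y_0\,\mathbf 1_{s<s_0},\qquad
G=-\eta(\omega\nu)\,\zeta'\,Y_0\,\mathbf 1_{s>2s_0}.
\]
These fields do not depend on $t$, and they satisfy (b). Since $u_0=O(z)$, the
factor $\eta$ changes them by $O(\omega^{-1/2})$ in $L^2$. Lemma
\ref{scalarlemma} and \eqref{quasi} then give
\[
\|\cL Q_t-F+(-1)^{|t|}G\|_*=O(\theta).
\]
The field $Q_t$ has compact support, so it satisfies the radiation condition.
The surfaces $\Gamma_t$ tend to $\Gamma$ in $C^2$, uniformly in $t$, so Theorem
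\ref{stabthm} applies with one constant. It yields
\[
Q_t=R_tF-(-1)^{|t|}R_tG+O(\theta)\quad\text{in }L^2(B).
\]
Pairing with $G$, we obtain
\[
(-1)^{|t|}\langle R_tF,G\rangle
=\langle\zeta Y_0,G\rangle+\langle R_tG,G\rangle+O(\theta).
\]
The term $\langle R_tG,G\rangle$ contains all subsequent scattering from the
rest of the obstacle. We need not compute it, because its real part is
nonnegative by \eqref{poynting}. The first term on the right tends to
\[
2\int_{2s_0}^{3s_0}\!\!\int(-\zeta\zeta')\,|\ba|^2\,\mathfrak g\,dy\,ds>0 .
\]
This proves (c), and with it Theorem \ref{paritythm}. \qed

\medskip\noindent
{\em The acoustic case.} Let $\cL=(2i\omega)^{-1}(\Delta+\omega^2)$ outside the
obstacle, and let $R$ be its outgoing solution operator with Dirichlet boundary
condition. Green's identity gives $\Re\langle RG,G\rangle\ge0$. Chandler-Wilde
and Monk \cite{CM} prove that, for every star-shaped obstacle and every
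$\omega\ge1$, one has $\|RF\|_{L^2(B)}\le C\|F\|$ for $F$ supported in $B$,
with $C$ depending only on $B$. This replaces Theorem \ref{stabthm}. We take
\[
U=e^{i\omega s}\mathfrak g^{-1/2}\chi(y)\,u_t,\qquad Y_t=\theta^{-1}U,\qquad
Q_t=\zeta Y_t .
\]
Then $Q_t$ vanishes on $\Gamma_t$, and \eqref{helm} gives \eqref{quasi}. The
rest of the argument, and Section \ref{condsec}, apply without change. This
proves Theorem \ref{acoustic}. \qed

\section{Proof of Theorem \ref{sharpthm}}\label{appsharp}

We use local solves with artificial absorption, as in domain decomposition
methods for the damped equations \cite{BDGST}. Let $\cU$ be a small convex
neighborhood, on which Theorem \ref{stabthm} holds, the embeddings are
uniformly bi-Lipschitz, and the obstacles lie in a fixed compact subset of $B$.
Choose a partition of unity $\chi_j$, $j\ge0$, on $\bbR^3$, and cutoffs
$\tilde\chi_j$ equal to $1$ on $\supp\chi_j$, with bounded overlap and
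$|\nabla\tilde\chi_j|\le C/\rho$. For $j\ge1$, $\tilde\chi_j$ is supported in a
ball $B_j\subset B$ of diameter $c\rho$. The function $\tilde\chi_0$ vanishes
near all the obstacles and equals $1$ outside $B$.

Let $\sigma=C_0/\rho$. For $j\ge1$, let $\cL_j$ be the operator \eqref{maxwell}
for the obstacle $D_\varphi\cap B_j$. Since $\cC$ is skew-adjoint and
$-i\omega\sM$ is bounded and accretive, $S_j=(\cL_j+\sigma)^{-1}$ exists on
$L^2(\bbR^3)^6$ and has norm at most $1/\sigma$. Let $S_0$ be the outgoing
solution operator for $\cC-i\omega+\sigma\mathbf 1_B$. This is the transmission
problem for $B$ with $\epsilon=\mu=1+i\sigma/\omega$, so $S_0$ has norm at most
$1/\sigma$ on $L^2(B)^6$ by \eqref{poynting}. We take $X=Y=L^2(B)^6$ and
\[
Z=\sum_j\tilde\chi_jS_j\chi_j,\qquad A=\cL Z,\qquad b_F=F,\qquad
r_Gx=\langle Zx,G\rangle .
\]
The field $Zx$ is outgoing, so $Zx=RAx$, and \eqref{repr} holds with
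$c_{F,G}=0$. By bounded overlap, $\|Z\|\le C/\sigma$ on $L^2(B)^6$, and
\[
(\cL+\sigma\mathbf 1_B)Z=I+\mathcal E,\qquad
\mathcal E=\sum_j[\cC,\tilde\chi_j]S_j\chi_j,\qquad
\|\mathcal E\|\le\frac C{\sigma\rho}\le\frac12
\]
for large $C_0$. Thus $A=I+\mathcal E-\sigma\mathbf 1_BZ$ has norm at most $C$.

We claim that
\[
A^{-1}=(I+\mathcal E)^{-1}(I+\sigma\mathbf 1_BR).
\]
The right-hand side is a left inverse because $Z=RA$. Conversely, if
$(I+\mathcal E)x=y+\sigma\mathbf 1_BRy$, then $Zx-Ry$ is outgoing and is
annihilated by $\cL+\sigma\mathbf 1_B$. It vanishes in $B$ by
\eqref{poynting}, and so $Ax=y$. Theorem \ref{stabthm} now gives
$\|A^{-1}\|\le C\sigma$, and $\cond A\le C/\rho$. Also $\|A\|\ge c/\sigma$,
which gives \eqref{tame}. (For $1\le\omega\le\omega_0$, the same bounds follow
from the stability of the transmission problem on compact frequency
intervals.)

It remains to check the order. Let $g_0,g_1$ have supports more than $\rho$
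apart. By the convexity of $\cU$ and the bi-Lipschitz bound, the two sets
\[
\{(\varphi+\tau g_i)(x):\ x\in\supp g_i,\ 0\le\tau\le1\},\qquad i=0,1,
\]
are more than $c\rho$ apart if $c$ is small. Each $B_j$ misses one of them, and
the corresponding displacement does not change $D_\varphi\cap B_j$. Since
$S_j$ depends only on this set, and $S_0$ does not depend on $\varphi$, the
maps $Z$, $\mathcal E$, $A$ and $r_G$ have order $1$ and range $\rho$. \qed

\end{document}
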